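\documentclass{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\sbridge}{sb}

\begin{document}
\title{Bridge-Friendly Edge Ideals of Arbitrary Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Barile--Macchia resolution, bridge-friendly ideal, cellular resolution, edge ideal, clique cutset}
\subjclass[2020]{13D02; 13F55; 05C75; 05E40}

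\begin{abstract}
We determine all graphs $G$ whose edge ideal $I(G)$ is bridge-friendly, a property that provides a minimal Barile--Macchia cellular resolution. This answers a question of Chau, H\`a and Maithani, who settled the chordal and the unicyclic cases. As consequences, all such graphs are planar, and infinitely many minimal forbidden induced subgraphs are not cycles.
\end{abstract}

\maketitle

\section{Introduction}

Every monomial ideal has cellular free resolutions, for instance those of Taylor and Lyubeznik \cite{Ly88,Tay66}, but it is hard to tell when a given construction is minimal. Batzies and Welker \cite{BW02} showed how to shrink the Taylor resolution by discrete Morse theory. Starting from work of Barile and Macchia on forests \cite{BM20}, Chau and Kara \cite{CK24} used this method to attach a \emph{Barile--Macchia resolution} to each total order of the generators. They also found a combinatorial condition, \emph{bridge-friendliness}, that makes this resolution minimal.

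Let $G$ be a finite simple graph, let $\Bbbk$ be a field, and let
\[
I(G)=\langle xy \mid \{x,y\}\in E(G)\rangle\subseteq \Bbbk[V(G)]
\]
be the edge ideal. The powers $I(G)^n$ that are resolved by their Scarf complex were found in \cite{FHHM24}. For connected $G$, Chau, H\`a and Maithani \cite{CHM1} determined when $I(G)^n$ has a minimal Lyubeznik resolution for $n\ge1$, and when it is bridge-friendly for $n\geq 2$. For $I(G)$ itself they obtained two classifications.
\begin{enumerate}
\item[(C)] If $G$ is chordal, then $I(G)$ is bridge-friendly exactly when $G$ arises from a tree by attaching triangles along its edges \cite[Theorem 4.8]{CHM1}.
\item[(U)] If $G$ is unicyclic, then $I(G)$ is bridge-friendly exactly when the cycle is a $C_3$ or $C_5$ with a vertex of degree $2$, or a $C_6$ with two opposite vertices of degree $2$ \cite[Theorem 4.8]{CHM2}.
\end{enumerate}
In another direction, Barile \cite{Ba25} described a way of producing a new bridge-friendly graph from two given ones that have leaves. The general case is the first part of \cite[Question 4.16]{CHM1}.

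\begin{problem}\label{prob}
Find all connected graphs with a bridge-friendly edge ideal.
\end{problem}

We solve Problem \ref{prob}. A \emph{petal} is a $5$-cycle or a $6$-cycle together with some parallel paths of length $3$, in which certain vertices are required to keep degree $2$. A \emph{petal graph} is grown from one of four kinds of seeds by adding leaves, gluing petals along prescribed oriented edges, and finally attaching triangles. The exact rules are in Definitions \ref{def:petal} and \ref{def:petalgraph}. Our main result, Theorem \ref{thm:main}, reads as follows.
\begin{enumerate}
\item[(\textbf{\ref{thm:main}})] For a connected graph $G$ with at least one edge, $I(G)$ is bridge-friendly if and only if $G$ is a petal graph.
\end{enumerate}
This contains (C) and (U). Together with \cite[Theorem 4.15]{CHM1}, it completes the list of bridge-friendly ideals $I(G)^n$ for connected $G$ and all $n\geq1$.

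The proofs of (C) and (U) exclude cycles of certain lengths, and a finite list of further induced subgraphs. No such list exists in general (Corollary \ref{cor:infinite}). We therefore keep the three-step plan of \cite{CHM1}, but we forbid patterns in the \emph{order} instead of subgraphs. We show that:
\begin{enumerate}
\item[(P1)] (forbidden structures) a bridge-friendly order has very few possible shapes on an induced cycle (Lemma \ref{lem:triangle} and Proposition \ref{prop:holes});
\item[(P2)] (graph-theoretic classification) these shapes determine the pieces of $G$ without clique cutsets, and the ways of gluing them, so that $G$ is a petal graph (Proposition \ref{prop:necessary}); and
\item[(P3)] (bridge-friendly graphs) each petal graph carries an explicit bridge-friendly order (Propositions \ref{prop:safe} and \ref{prop:order}).
\end{enumerate}
No step relies on machine computation.

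\section{Preliminaries}

This section fixes the graph-theoretic language and restates bridge-friendliness in the form we need.

\subsection{Graphs and atoms}
A \emph{hole} is an induced cycle of length at least $4$. Cycles of lengths $5$ and $6$ are \emph{pentagons} and \emph{hexagons}. In a graph of girth at least $5$, all cycles of length at most $7$ are holes.

Let $H$ be a connected triangle-free graph. Split $H$ into its blocks. Whenever the two ends $v,w$ of an edge separate a piece $P$, replace $P$ by the subgraphs induced on $K\cup\{v,w\}$, where $K$ runs over the components of $P-\{v,w\}$. These are again $2$-connected. The pieces left at the end are the \emph{atoms} of $H$, and an edge is \emph{shared} if it lies in more than one atom. This is the decomposition by clique cutsets of Tarjan and Leimer \cite{Le93,Ta85}. It has the following standard properties, which follow by induction on the number of splittings.
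\begin{itemize}
\item An atom is an induced subgraph. It is either a cut edge of $H$, or it is $2$-connected and is not separated by a clique.
\item Each hole lies in exactly one atom, and each edge of a $2$-connected atom lies on a hole of that atom.
\item Two atoms $A,A'$ have at most a vertex or an edge in common. If they share $vw$, then no edge joins $A-\{v,w\}$ to $A'-\{v,w\}$.
\item Within a block, the incidence graph of atoms and shared edges is a tree.
\end{itemize}
We also use the following fact. If the edges of a finite tree are oriented so that at most one leaves each node, then there is a unique sink and all edges point towards it.

\subsection{Bridge-friendly orders}
We identify the generators of $I(G)$ with the edges of $G$, and fix a total order $\succ$ on them. For edge ideals, the definitions of \cite{CK24} take the following form (see also \cite[Definitions 2.3 and 2.7]{CHM1}).

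\begin{definition}
Let $\sigma\subseteq E(G)$. A \emph{bridge} of $\sigma$ is an edge of $\sigma$ whose two ends have degree at least $2$ in $\sigma$. The smallest bridge is denoted by $\sbridge(\sigma)$. A \emph{gap} of $\sigma$ is an edge $g\notin\sigma$ whose two ends are covered by $\sigma$. It is a \emph{true gap} if every bridge of $\sigma\cup\{g\}$ smaller than $g$ is a bridge of $\sigma$. The set $\sigma$ is \emph{potentially-type-2} if it has a bridge smaller than all its true gaps.

The order is \emph{bridge-friendly} if $\sigma\mapsto\sigma\setminus\{\sbridge(\sigma)\}$ is injective on potentially-type-2 sets. The ideal $I(G)$ is \emph{bridge-friendly} if such an order exists.
\end{definition}

The Barile--Macchia resolution of a bridge-friendly order is minimal \cite[Theorem 2.29]{CK24}. Put
\[
\Gamma(\sigma)=\{g \mid g\text{ is a gap of }\sigma\text{ and }\sbridge(\sigma\cup\{g\})=g\}.
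\]
If $\sigma$ is a matching, then $\Gamma(\sigma)$ consists of all gaps of $\sigma$.

A \emph{valley} is a walk $(a,y,z,b)$ with $ay\succ yz$ and $zb\succ yz$. Its \emph{bottom} is $yz$. An edge of a cycle is a \emph{bottom} of that cycle if it is smaller than both adjacent edges of the cycle, and a \emph{peak} if it is larger than both.

The next lemma rephrases \cite[Lemma 2.9 and Proposition 4.1]{CHM1}.

\begin{lemma}\label{lem:obstruction}
The order fails to be bridge-friendly if and only if there are $\tau\subseteq E(G)$ and $m_1\succ m_2$ in $\Gamma(\tau)$ with $\Gamma(\tau\cup\{m_1\})=\emptyset$. In that case there is a valley $(a,y,z,b)$ such that $\{m_1,m_2\}=\{ay,zb\}$, $yz\in\tau$, and no other edge of $\tau$ contains $y$ or $z$.
\end{lemma}

\begin{proof}
The set $\Gamma(\sigma)$ consists of the true gaps smaller than all bridges of $\sigma$. Hence a set $\sigma$ with a bridge is potentially-type-2 exactly when $\Gamma(\sigma)=\emptyset$. This gives ``only if''. Conversely, let $m=\min\Gamma(\tau)$. An element of $\Gamma(\tau\cup\{m\})$ would lie in $\Gamma(\tau)$ and be smaller than $m$. So $\tau\cup\{m\}$ and $\tau\cup\{m_1\}$ are distinct potentially-type-2 sets with the same image $\tau$.

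Since $m_2\notin\Gamma(\tau\cup\{m_1\})$, the set $\tau\cup\{m_1,m_2\}$ has a bridge $yz\prec m_2$. It lies in $\tau$ and is a bridge of neither $\tau\cup\{m_1\}$ nor $\tau\cup\{m_2\}$. Thus, within $\tau\cup\{m_1,m_2\}$, one of its ends lies only on $yz$ and $m_2$, and the other only on $yz$ and $m_1$.
\end{proof}

\begin{corollary}\label{cor:test}
Suppose that the order is bridge-friendly. Let $(a,y,z,b)$ be a valley and $m=\max(ay,zb)$. If $yz\in\tau$ and $ay,zb\in\Gamma(\tau)$, then $\Gamma(\tau\cup\{m\})$ contains an edge $g\prec m$ other than $ay$ and $zb$.
\end{corollary}

\begin{proof}
The set is nonempty by Lemma \ref{lem:obstruction}, and its elements are smaller than the bridge $m$. Adding both $ay$ and $zb$ to $\tau$ makes the smaller edge $yz$ a bridge.
\end{proof}

\section{Forbidden structures in bridge-friendly orders}\label{sec:forbidden}

In this section $G$ is a connected graph with a bridge-friendly order, and
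\[
D=\{x\in V(G)\mid \deg_G x=2\}.
\]
We first dispose of the cycles of length $3$ and $4$.

\begin{lemma}\label{lem:triangle}
The graph $G$ has no induced $4$-cycle. In each triangle, the vertex opposite the smallest edge lies in $D$.
\end{lemma}

\begin{proof}
Let $f,f'$ be disjoint edges such that $f$ is smaller than all edges joining $f$ to $f'$. We claim that the joining edges do not meet both ends of $f$. Otherwise take the smallest joining edge at each end of $f$, call these $m_1\succ m_2$, and put $\tau=\{f,f'\}$. A gap of $\tau\cup\{m_1\}$ smaller than $m_1$ contains the end of $f$ that $m_1$ misses, so adding it makes $f$ a bridge. This contradicts Lemma \ref{lem:obstruction}.

The claim excludes induced $4$-cycles. Let $xyz$ be a triangle with smallest edge $yz$, and suppose that $x$ has a third neighbor $x'$. By the claim for $(yz,xx')$, one of $x'y,x'z$ is an edge smaller than $yz$. Say that $x'y$ is the smallest such edge. The claim for $(x'y,xz)$ gives $xx'\prec x'y$. Now $(xx',yz)$ violates the claim.
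\end{proof}

Call the vertex opposite the smallest edge $e$ of a triangle a \emph{tip on} $e$. Both edges at a tip on $e$ are larger than $e$, and no two tips are adjacent. Deleting all tips leaves a connected graph $G'$ without cycles of length $3$ or $4$. Two nonadjacent vertices of $G'$ have at most one common neighbor in $G$, and it is not a tip.

Assume that $G'$ is not a tree, and let $H$ be obtained from $G'$ by repeatedly deleting leaves. Then $H$ is a connected induced subgraph of $G$, of girth at least $5$ and minimum degree at least $2$, and it contains all cycles of $G'$.

\begin{lemma}\label{lem:valley}
Let $(a,y,z,b)$ be a valley in $H$ and let $m=\max(ay,zb)$.
\begin{enumerate}
\item Let $a'\neq y$ and $b'\neq z$ be neighbors in $G$ of $a$ and $b$, respectively, with $a'\ne b'$. Then one of $ab',a'b,a'b'$ is an edge $g\prec m$ with the following properties: if $m=ay$ and $a'\in g$, then $g\prec aa'$; if $m=zb$ and $b'\in g$, then $g\prec bb'$.
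\item If $a$ and $b$ have a common neighbor $c$, then $ac\prec ay$ or $bc\prec bz$.
\item If $a$ and $b$ have a common neighbor $c$ and $a\notin D$, then $ac\prec m$. If moreover $m=zb$, then $ac\prec bc$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $g$ be given by Corollary \ref{cor:test} for the matching $\tau=\{aa',yz,bb'\}$. The path $a,y,z,b$ is induced, and $a'z,b'y$ are not edges. If $g=a'y$, then $a'$ is a tip on $ay$ and $g\succ ay$. This forces $m=zb$, so $yz$ is a bridge of $\tau\cup\{m,g\}$ smaller than $g$, which is impossible. Likewise $g\neq b'z$. Hence $g$ is one of the three listed edges. In the two special situations, $aa'$ or $bb'$, respectively, is a bridge of $\tau\cup\{m,g\}$, and so it is larger than $g$.

(2) Otherwise $ay,zb\in\Gamma(\tau)$ for $\tau=\{yz,ac,cb\}$. This set has no other gap, contrary to Corollary \ref{cor:test}.

(3) Apply (1) with $b'=c$ and $a'\notin\{y,c\}$. Either $g=ac$, or $g=a'c$ and $a'$ is a tip on $ac$. In both cases $c\in g$ and $ac\preceq g$.
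\end{proof}

Call a hole \emph{simple} if it has only one bottom. The restrictions on lengths and degrees below are known from \cite[Proposition 4.2]{CHM1} and, for unicyclic graphs, from (U). What we need is their relation to the order.

\begin{proposition}\label{prop:holes}
The following hold in $H$.
\begin{enumerate}
\item Every valley lies on a pentagon or a hexagon, and no valley is the middle of an induced path on six vertices. All holes are pentagons or hexagons. In particular, there is no $7$-cycle.
\item A simple pentagon can be labeled so that
\[
x_1x_2\succ x_2x_3\succ x_3x_4\succ x_4x_5\succ x_5x_1,
\]
and then $x_2\in D$ or $x_4\in D$. In a pentagon with two bottoms, the vertex on neither bottom lies in $D$. Thus each valley on a pentagon has an end in $D$.
\item Let $C$ be a simple pentagon. Let $x_4,p,q$ be a path with $p,q\notin C$ such that $x_4p$ is the only edge between $\{p,q\}$ and $C$. Then $x_3x_4\succ x_4p\succ x_4x_5$ is impossible.
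\item Label a hexagon so that $x_6x_1$ is its smallest edge and $x_1x_2\succ x_5x_6$. Then $x_2,x_5\in D$, and $x_3x_4$ is smaller than $x_1x_2$ and $x_2x_3$. Either the bottoms are $x_6x_1$ and $x_3x_4$, or the hexagon is simple and
\[
x_3x_4\succ x_4x_5\succ x_5x_6\succ x_6x_1.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The first two assertions follow from Lemma \ref{lem:valley}(1) with $a',b'\in H$; if $a'=b'$ we already have a pentagon. For the third, consider the valley at the smallest edge of a hole.

(2) Let $x_5x_1$ be the only bottom. By Lemma \ref{lem:valley}(2) we may assume $x_1x_2\succ x_2x_3$. The edges then keep decreasing, as there is no other bottom. If $x_2,x_4\notin D$, take neighbors $a',b'$ of them outside the pentagon. By uniqueness of common neighbors and Lemma \ref{lem:valley}(1), $a'b'$ is an edge. Neither $a'$ nor $b'$ is a tip, so the valley $(x_2,x_1,x_5,x_4)$ lies on a hexagon of $H$. This contradicts the claim in the proof of (4), which uses only Corollary \ref{cor:test} and Lemma \ref{lem:valley}.

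Now let the pentagon $a,y,z,b,c$ have bottoms $yz$ and $ac$, and suppose $b\notin D$. Since $ac\prec bc$, Lemma \ref{lem:valley}(3) for the valley $(b,z,y,a)$ gives $bc\prec bz$. By symmetry $bz\prec bc$, which is absurd.

(3) Suppose that the inequalities hold, and put $\tau=\{x_5x_1,x_2x_3,x_4p,pq\}$. Then $x_1x_2,x_4x_5\in\Gamma(\tau)$. The only other gap is $x_3x_4$, and adding it makes the smaller edge $x_4p$ a bridge. This contradicts Corollary \ref{cor:test}.

(4) Let $(a,y,z,b)$ be a valley on a hexagon $a,y,z,b,b',a'$. We claim that $a,b\in D$.

Suppose that $a$ has a third neighbor $c$. Lemma \ref{lem:valley}(1), applied to $c$ and $b'$, shows that $c$ is adjacent to $b$. So $a,b\notin D$, and we may assume $ay\succ zb$. Lemma \ref{lem:valley}(3), applied at both ends, gives $ay\succ ac\succ cb$. If $cb\prec bz$, the same statement for the valley $(a,c,b,z)$ gives $ay\prec\max(ac,bz)$, which is false. Therefore
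\begin{equation}\label{eq:theta}
ay\succ ac\succ cb\succ bz.
\end{equation}
Apply Corollary \ref{cor:test} to $\tau=\{yz,aa',bb',bc\}$. Adding $ac$ makes the smaller edge $bc$ a bridge, so $g=a'b'$. Both $aa'$ and $bb'$ are bridges of $\tau\cup\{ay,g\}$, so $(a,a',b',b)$ is a valley too. The derivation of \eqref{eq:theta} applies to it and, as $ac\succ cb$, yields $aa'\succ ac\succ cb\succ bb'$.

Exchanging the two valleys if necessary, assume $bz\prec bb'$. Then $ay,zb\in\Gamma(\tau')$ for $\tau'=\{yz,ac,bb',a'b'\}$. The other gaps of $\tau'$ are $bc$ and $aa'$. They create the smaller bridges $bb'$ and $a'b'$, respectively. This contradicts Corollary \ref{cor:test} and proves the claim.

Hence $x_2,x_5\in D$, and Lemma \ref{lem:valley}(1) gives the two bounds on $x_3x_4$. If $x_3x_4\prec x_4x_5$, we are in the first alternative. Let $x_3x_4\succ x_4x_5$. If $x_4x_5$ were a bottom, Lemma \ref{lem:valley}(1) would make $x_1x_2$ smaller than $x_3x_4$ or smaller than $x_6x_1$. Both are false, so we are in the second alternative.
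\end{proof}

From now on, $x_1,x_2,\dots$ denotes this labeling of the simple hole under discussion.

One more configuration is needed. Let $Z$ be the graph consisting of a path $p_0,\dots,p_5$ and vertices $d_0,d_1,d_2$, where $d_i$ is adjacent to $p_i$ and $p_{i+3}$ (Figure \ref{fig}). Let $K_i$ be its pentagon $p_i,\dots,p_{i+3},d_i$. For $i=0,1$ let $X_i$ be its hexagon through $d_i$ and $d_{i+1}$.

\begin{lemma}\label{lem:Z}
If $Z$ is an induced subgraph of $H$, then, after reversing the path if necessary,
\[
p_4d_1\succ d_1p_1\succ p_1p_2\succ p_2p_3\succ p_3p_4\succ p_3d_0\succ d_0p_0\succ p_0p_1.
\]
\end{lemma}

\begin{proof}
We have $p_1,\dots,p_4\notin D$. By Proposition \ref{prop:holes}, every bottom of $X_0$ or $X_1$ is an edge of the path, and the smallest edge of $K_1$ is $p_1p_2$ or $p_3p_4$. We may assume that it is $p_3p_4$.

Suppose $p_3d_0\succ p_3p_4$. Proposition \ref{prop:holes}(1) for the induced path $p_0,d_0,p_3,p_4,p_5,d_2$ gives $p_4p_5\prec p_3p_4\prec p_1p_2$. So $p_4p_5$ is the smallest edge of $X_1$, and it is a bottom of $K_2$. A second bottom of $K_2$ could only be $p_2d_2$, which would force $p_3\in D$. Hence $K_2$ is simple, with $(x_1,\dots,x_5)=(p_5,d_2,p_2,p_3,p_4)$. The induced path $p_0,d_0,p_3,p_2,d_2,p_5$ now gives $p_3d_0\prec p_2p_3$. This contradicts Proposition \ref{prop:holes}(3) for the path $p_3,d_0,p_0$.

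Thus $p_3p_4\succ p_3d_0$. Neither edge at $d_0$ is a bottom of $X_0$, so $p_3d_0\succ d_0p_0\succ p_0p_1$. Also $p_1p_2$ and $p_2p_3$ are larger than $p_3d_0$. Therefore $K_0$ is simple, with $(x_1,\dots,x_5)=(p_1,p_2,p_3,d_0,p_0)$. In particular $p_1p_2\succ p_2p_3$, so $K_1$ is simple with $(x_1,\dots,x_5)=(p_4,d_1,p_1,p_2,p_3)$.
\end{proof}

\section{Graphs that avoid the forbidden structures}

We now define petal graphs and show that the restrictions of Section \ref{sec:forbidden} leave no other graphs.

\subsection{Petal graphs}
In the following constructions some vertices of degree $2$ are \emph{sealed}, which means that they never receive another neighbor. Some edges are oriented and are called \emph{arcs}. Both markings serve only to control the construction.

\begin{definition}\label{def:petal}
A \emph{handle} between two vertices is a path of length $3$ joining them, whose inner vertices are new and sealed. Take a $4$-cycle $v,w,w',v'$ and do one of the following:
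\begin{enumerate}
\item subdivide $ww'$ by a sealed vertex $d$;
\item subdivide $ww'$ and $vv'$ by sealed vertices $d$ and $d'$;
\item subdivide $vv'$ by a sealed vertex $d'$.
\end{enumerate}
Then add any number of handles, possibly none, either all between $v$ and $w'$ or all between $w$ and $v'$. The result is a \emph{pentagonal}, \emph{hexagonal} or \emph{reversed petal}, respectively.

An \emph{augmented petal} is a pentagonal petal without handles between $w$ and $v'$, together with a new path $v,d',e,w'$ in which $d'$ is sealed and $e$ is not.

Every petal has the arc $v\to w$, called its \emph{base}. Pentagonal and augmented petals have a second arc $v\to v'$, called the \emph{top}.
\end{definition}

Let $Q$ be the $8$-cycle $q_0,d_0,q_1,d_1,q_2,d_2,q_3,d_3$ with the chords $q_0q_2$ and $q_1q_3$. For $h,h'\ge0$, let $Z(h,h')$ be $Z$ with $h$ handles between $p_1$ and $p_3$ and $h'$ handles between $p_2$ and $p_4$. In these graphs the vertices $d_i$ are sealed, and there are no arcs.

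\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.8,>=stealth,every label/.style={font=\small},
 u/.style={circle,fill,inner sep=1.5pt},
 s/.style={circle,draw,fill=white,inner sep=1.5pt}]
\foreach \k in {0,1,2}{
 \node[u,label=left:$v$] (v\k) at (4.5*\k,0) {};
 \node[u,label=right:$w$] (w\k) at (4.5*\k+1.6,0) {};
 \node[u,label=right:$w'$] (W\k) at (4.5*\k+1.6,1.6) {};
 \node[u,label=left:$v'$] (V\k) at (4.5*\k,1.6) {};
 \draw (w\k)--(W\k)--(V\k)--(v\k);
 \draw[->,thick] (v\k)--(w\k);}
\draw[->,thick] (v0)--(V0);
\node[s,label=right:$d$] at (1.6,.8) {};
\node[s,label=right:$d$] at (6.1,.8) {};
\node[s,label=left:$d'$] at (4.5,.8) {};
\node[s,label=left:$d'$] at (9,.8) {};
\begin{scope}[shift={(.8,-2.9)}]
 \draw (0,0) rectangle (1.8,1.8);
 \draw (0,0)--(1.8,1.8) (0,1.8)--(1.8,0);
 \foreach \x/\y in {0/0,1.8/0,1.8/1.8,0/1.8} {\node[u] at (\x,\y) {};}
 \foreach \x/\y in {.9/0,1.8/.9,.9/1.8,0/.9} {\node[s] at (\x,\y) {};}
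\end{scope}
\begin{scope}[shift={(5,-2)}]
 \draw (0,0)--(5,0);
 \draw (0,0)--(1.5,.9)--(3,0) (1,0)--(2.5,-.9)--(4,0) (2,0)--(3.5,.9)--(5,0);
 \foreach \x in {1,2,3,4} {\node[u] at (\x,0) {};}
 \node[u,label=left:$p_0$] at (0,0) {};
 \node[u,label=right:$p_5$] at (5,0) {};
 \node[s,label=left:$d_0$] at (1.5,.9) {};
 \node[s,label=right:$d_1$] at (2.5,-.9) {};
 \node[s,label=right:$d_2$] at (3.5,.9) {};
\end{scope}
\end{tikzpicture}
\caption{Above: pentagonal, hexagonal and reversed petals without handles. Below: $Q$ and $Z$. Sealed vertices are white.}\label{fig}
\end{figure}

\begin{definition}\label{def:petalgraph}
A \emph{seed} is a single vertex $r$, a reversed petal, $Q$, or some $Z(h,h')$. A \emph{frame} is obtained from a seed by any number of the following operations.
\begin{enumerate}
\item[(O1)] At an unsealed vertex $v$, add a new leaf $w$ and the arc $v\to w$.
\item[(O2)] Glue a new pentagonal or hexagonal petal along its base to an existing arc, respecting the orientation.
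\end{enumerate}
If the seed is $r$, then (O2) may be performed once with an augmented petal, on an arc leaving $r$. A \emph{petal graph} is obtained from a frame by any number of the following operations.
\begin{enumerate}
\item[(O3)] Choose an edge of the frame with unsealed ends, and add a new vertex adjacent to exactly these two ends.
\end{enumerate}
\end{definition}

\begin{example}
A petal graph is chordal exactly when its frame is a tree, which gives the graphs in (C). The non-chordal graph in \cite[Example 4.9]{CHM1} is a hexagonal petal with one handle.
\end{example}

In the rest of this section, $G$, $\succ$, $D$ and $H$ are as in Section \ref{sec:forbidden}. When we say that a subgraph of $H$ is a petal, $Q$ or $Z(h,h')$, we include the requirement that its sealed vertices lie in $D$.

\subsection{The atoms}
A \emph{theta} is the union of at least three internally disjoint paths between two \emph{poles} $s,t$. These are \emph{long} paths $s,s_i,t_i,t$ and at most one \emph{short} path $s,c,t$. By the girth condition, a theta in $H$ is induced, and all paths of length at most $3$ between its poles are internally disjoint.

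Proposition \ref{prop:holes}(4) gives $\{s_i,t_j\}\subseteq D$ or $\{s_j,t_i\}\subseteq D$ whenever $i\ne j$. So we can, and always do, number the long paths so that
\begin{equation}\label{eq:numbering}
s_i\in D\text{ for } i\neq1,\qquad t_i\in D\text{ for } i\neq 2.
\end{equation}
Put $v=s$, $w=s_1$ and $w'=t$. A theta without a short path is then a hexagonal petal. A theta with a short path is a pentagonal petal if $t_2\in D$, and an augmented petal otherwise; its top is $s\to c$. We call this its \emph{polar description}.

\begin{proposition}\label{prop:atoms}
Every $2$-connected atom $A$ of $H$ is a hole, a theta, $Q$, or some $Z(h,h')$.
\end{proposition}

\begin{proof}
Let $B\neq A$ be a $2$-connected induced subgraph of $A$. The neighbors in $B$ of a component of $A-B$ do not form a clique. So some path has nonadjacent ends $u,u'\in B$ and its interior in $A-B$. Call a shortest such path $P$ an \emph{ear} of $B$. Its ends are not in $D$.

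Suppose that $P$ has length at least $3$, and that an inner vertex $o$ has a neighbor $x\in B-\{u,u'\}$. By minimality and the absence of triangles, $o$ is not next to $u$ or $u'$ on $P$, and $x$ is the common neighbor of $u$ and $u'$. Now take a shortest $u$--$u'$ path in $B$ that avoids their common neighbor, if they have one. It has length at least $3$ and forms a hole with $P$. It follows that
\begin{itemize}
\item an ear has length $2$ or $3$, and in the latter case $B\cup P$ is induced;
\item the ends of an ear are not at distance $2$ on a hexagon of $B$, since there are no cycles of length $4$ or $7$.
\end{itemize}

Assume that $A$ is not a hole. A hole of $A$ together with an ear is a theta, say with poles $s,t$. Let $B$ be the theta formed by all $s$--$t$ paths of length at most $3$ in $A$, and assume $B\ne A$. By \eqref{eq:numbering} and the two rules above, an ear $P$ of $B$ has ends $\{s_1,t_2\}$, $\{c,t_2\}$ or $\{c,s_1\}$. The last two cases are symmetric.

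\emph{Case 1: the ends are $s_1,t_2$.} Let $R$ be any path of the theta other than the first two long ones. Then $P$, $R$, $ss_1$ and $tt_2$ form a cycle. Its length is not $7$, nor is it $8$, since it would then be induced. So $P$ and $R$ have length $2$. Thus $B$ has just three paths, and $B\cup P$ is an induced copy of $Q$. Proposition \ref{prop:holes}(4) puts its four vertices $d_i$ in $D$. Any two nonadjacent vertices $q_i$ are at distance $2$ on a hexagon, so $Q$ has no ear. Hence $A=Q$.

\emph{Case 2: the ends are $c,t_2$.} Then $P$ has length $3$. Put
\[
(p_0,p_1,p_2,p_3,p_4)=(s_1,s,c,t,t_2),\qquad d_0=t_1,\qquad d_1=s_2.
\]
Consider the theta formed by all $p_2$--$p_4$ paths of length at most $3$ in $A$. It contains $p_2,p_3,p_4$, the path $p_2,p_1,d_1,p_4$, and $P$. Its paths other than the first two have their interiors outside $B$. Since $p_1\notin D$, \eqref{eq:numbering} shows that all their inner vertices lie in $D$, except perhaps one neighbor of $p_4$. Name one of these paths $p_2,d_2,p_5,p_4$, so that the possible exception is $p_5$.

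The union $B'$ of the two thetas is some $Z(h,h')$. It is induced, because the only possible extra edge $p_0p_5$ would give a hexagon without opposite vertices in $D$. Suppose that $B'$ has an ear. Its ends are $p_i,p_j$ with $j-i\geq2$.
\begin{itemize}
\item If $j-i=5$, we get a $7$-cycle, as $Z$ has $p_0$--$p_5$ paths of lengths $4$ and $5$.
\item If $j-i=4$, we get a $7$-cycle or a hexagon with five vertices outside $D$.
\item If $j-i=3$, the ends are at distance $2$ on $X_0$ or $X_1$.
\item The pairs $\{p_1,p_3\}$ and $\{p_2,p_4\}$ are excluded by the choice of the two thetas.
\end{itemize}
Up to symmetry, the ear is therefore $p_5,p_6,d_3,p_3$. We obtain induced copies of $Z$ along $p_0,\dots,p_5$ and along $p_1,\dots,p_6$. Their union is symmetric, so we may assume $p_2p_3\succ p_3p_4$. Lemma \ref{lem:Z} gives $p_4d_1\succ p_3p_4$ for the first copy, and $p_3p_4\succ p_4p_5\succ p_4d_1$ for the second. This contradiction shows that $A=B'$.
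\end{proof}

\subsection{Gluing the atoms}
The interaction between atoms is governed by one rule:
\begin{equation}\tag{$*$}\label{eq:star}
\begin{gathered}
\text{if $y,z,b$ is a path in an atom $A$ and $yz\prec zb$,}\\
\text{then every edge of $H$ at $y$ that is not in $A$ is smaller than $yz$.}
\end{gathered}
\end{equation}
Indeed, a larger edge $ay$ gives a valley $(a,y,z,b)$, which lies on a hole. The atom of that hole contains $y,z,b$, so it is $A$. Note that \eqref{eq:star} applies at both ends of a bottom of a hole of $A$.

Define the \emph{center} of a simple hole to be $x_3$ if $x_2\in D$, and $x_2$ otherwise. Say that a subgraph \emph{hangs from} its vertex $v$ if each of its edges $vx$ is its largest edge at $x$. Inspection of Proposition \ref{prop:holes} gives:
\begin{equation}\label{eq:hang}
\begin{gathered}
\text{a hole that hangs from $v\notin D$ is simple with center $v$;}\\
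\text{if it is a pentagon, then $v=x_2$ and $x_4\in D$.}
\end{gathered}
\end{equation}
For simplicity of the hole, note that $v$ lies on no bottom, while in a hole with two bottoms all such vertices are in $D$.

\begin{lemma}\label{lem:shared}
The ends of a shared edge can be named $v$ (the \emph{tail}) and $w$ so that the following hold.
\begin{enumerate}
\item The edge $vw$ is the largest edge of $H$ at $w$.
\item Every hole through $vw$ is simple with center $v$, and $(v,w)$ is $(x_2,x_1)$, $(x_2,x_3)$ or $(x_3,x_4)$.
\item Let $C,C'$ be holes through $vw$ in different atoms. If $vw$ is a peak of $C'$, then it is not a peak of $C$, and $C$ is not a pentagon with $vw=x_3x_4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ends $v,w$ of a shared edge are not in $D$. Let $C,C'$ be any holes through it in different atoms, containing the paths $u,v,w,p$ and $u',v,w,p'$.

Suppose that $vw$ is the bottom of a valley of $H$. We may choose $C$ through this valley. By \eqref{eq:star}, $vw$ is a peak of $C'$. By Proposition \ref{prop:holes}, a peak with both ends outside $D$ lies on a pentagon, next to a bottom. Say that $vu'$ is that bottom. Then $vu\succ vw\succ vu'$, contrary to \eqref{eq:star}. Hence $vw$ is the largest edge of $H$ at one of its ends at least.

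By \eqref{eq:star}, the edges $wp$ and $wp'$ are not both bottoms of their holes, and neither are $vu$ and $vu'$. Suppose that $vw$ is a peak of both holes. Then both are simple pentagons, say with smallest edges $wp$ and $vu'$. Now \eqref{eq:star} gives $wp\prec vu\prec vu'\prec wp'\prec wp$, which is absurd. So $vw$ is not a peak of both. In particular, it is the largest edge of $H$ at exactly one end, which we name $w$. This proves (1) and the first half of (3).

If $vw$ is a peak of $C$, then $vu'\succ vw\succ vu$. By \eqref{eq:star}, $vu$ is not a bottom of $C$. So $C$ is a simple pentagon with bottom $wp$, and $(v,w)=(x_2,x_1)$.

Otherwise $uv\succ vw\succ wp$. By Proposition \ref{prop:holes}, $C$ is simple, and $(v,w)$ is $(x_2,x_3)$, $(x_3,x_4)$ or, in a pentagon, $(x_4,x_5)$. In the last case $wp$ is the bottom of $C$. Then $wp'$ is not a bottom of $C'$, so $vw$ is not a peak of $C'$ by the preceding paragraph. Thus $vu'\succ x_4x_5$, while $vu'\prec x_3x_4$ by \eqref{eq:star}. This contradicts Proposition \ref{prop:holes}(3) for the path of length $2$ in $C'$ that starts with $v,u'$. This proves (2).

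Finally, let $vw$ be a peak of $C'$ and the edge $x_3x_4$ of a pentagon $C$. Then $wp'$ is the bottom of $C'$, so $x_3x_4\succ wp'\succ x_4x_5$ by \eqref{eq:star}. This again contradicts Proposition \ref{prop:holes}(3).
\end{proof}

Call a vertex $v$ of a $2$-connected atom $A$ an \emph{apex} of $A$ if it is the tail of a shared edge of $A$, or if the largest edge of $H$ at $v$ is not in $A$. An apex is not in $D$. In the second case $A$ hangs from $v$, by \eqref{eq:star}.

\begin{lemma}\label{lem:apex}
Let $v$ be an apex of $A$. Then $v$ is the only apex of $A$, and $A$ is a petal whose base leaves $v$, with the following properties.
\begin{enumerate}
\item Only the base and the top can be shared.
\item If the top is shared, then it is a peak of a hole of $A$.
\item If the petal is reversed, then its base is the edge $x_3x_4$ of a simple pentagon of $A$.
\item If $A$ hangs from $v$, then the petal is pentagonal or hexagonal.
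\end{enumerate}
\end{lemma}

\begin{proof}
Call an edge of $A$ at $v$ a \emph{witness} if all holes of $A$ through it are simple with center $v$. By Lemma \ref{lem:shared} and \eqref{eq:hang}, either $v$ is the tail of a shared edge, which is a witness, or $A$ hangs from $v$ and all edges of $A$ at $v$ are witnesses.

Suppose $A=Q$ and, say, $v=q_0$. Then $q_0q_2$ is a witness. Both hexagons have $(x_3,x_4)=(q_0,q_2)$, so
\[
q_2d_1\succ d_1q_1\succ q_1q_3\quad\text{and}\quad q_2d_2\succ d_2q_3\succ q_1q_3.
\]
The valley $(d_1,q_1,q_3,d_2)$ then violates Lemma \ref{lem:valley}(2).

Suppose $A=Z(h,h')$, ordered as in Lemma \ref{lem:Z}. Some edge $p_ip_{i+1}$ is a witness. The centers of $K_0$ and $K_1$ are $p_2$ and $p_1$, so only $p_4p_5$ can be one. Hence $p_4p_5$ is shared or $v=p_5$, and in both cases $p_5\notin D$. By Proposition \ref{prop:holes}(2), $(p_2,p_3,p_4,p_5)$ is not a valley, so $p_4p_5\prec p_3p_4\prec p_1p_2$. Thus $p_4p_5$ is the smallest edge of $X_1$ and cannot contain its center, a contradiction.

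So $A$ is a hole or a theta. Any two of its edges lie on a common hole, and therefore the apex is unique. All shared edges of $A$ then have tail $v$. Property (1) will follow automatically, since the other edges at $v$ in a petal have a sealed end. We distinguish four cases. In a theta with a short path, let $C_i$ be the pentagon $s,s_i,t_i,t,c$.

\emph{Case 1: $A$ is a hole.} A hexagon is a hexagonal petal with base $x_3\to x_4$. A pentagon with $v=x_2$ has $x_4\in D$, and is a pentagonal petal with base $x_2\to x_3$ and top $x_2\to x_1$. A pentagon with $v=x_3$ has $x_2\in D$. It is a reversed petal with base $x_3\to x_4$, and it does not hang from $v$.

\emph{Case 2: $v=c$.} Say $ct\succ cs$. Since $s,t\notin D$, each $C_i$ has $(x_1,x_2,x_3,x_4)=(t,c,s,s_i)$. So all $s_i$ lie in $D$. Thus $A$ is a pentagonal petal with base $c\to s$, top $c\to t$ and $w'=t_2$. The top is a peak of $C_i$.

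\emph{Case 3: $v$ is an inner vertex of a long path.} By symmetry let $v=s_1$. If there is no short path, then $A$ is a hexagonal petal with $(w,w',v')=(s,t_2,t)$.

Assume that there is a short path. For $j\neq1$, the hexagon on the long paths $1$ and $j$ has $x_3=v$ and $x_2=t_1$. So $tt_1$ and $t_1v$ are larger than $vs$, and
\[
vs\succ ss_j\succ s_jt_j\succ t_jt.
\]
If $v=x_2$ in $C_1$, then $x_1=t_1$ and $tt_1$ is the smallest edge of $C_1$, which is false. Hence $C_1$ has $(x_1,\dots,x_5)=(t,t_1,v,s,c)$, and $sc\succ ct$. So $C_j$ hangs from $s$. Its smallest edge is not $s_jt_j$, so \eqref{eq:hang} gives $x_1=c$ and $t_j=x_4\in D$. Thus all long paths but the first are handles, and $A$ is a reversed petal with $(w,w',v')=(s,c,t)$. It satisfies (3) and does not hang from $v$.

\emph{Case 4: $v$ is a pole.} Let $v=s$. If there is no short path, use the polar description. Assume that there is one. If $A$ hangs from $s$, then \eqref{eq:hang} and $t\notin D$ show that each $C_i$ has $x_1=c$ and $x_4=t_i\in D$. The polar description is then pentagonal, and its top is a peak.

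If $A$ does not hang from $s$, the polar description still has the required properties, unless $sc$ is shared and is a peak of no $C_i$. In that case Lemma \ref{lem:shared}(2) gives $(s,c)=(x_3,x_4)$ in each $C_i$, because $(s,c)=(x_2,x_3)$ would force $t\in D$. So $s_i=x_2\in D$ for all $i$, and $A$ is a reversed petal with $(w,w',v')=(c,t,t_2)$ that satisfies (3).
\end{proof}

\begin{proposition}\label{prop:necessary}
A connected graph $G$ with a bridge-friendly order is a petal graph.
\end{proposition}

\begin{proof}
If $G'$ is a tree, this is clear. Otherwise it suffices to show that $H$ is a frame whose sealed vertices lie in $D$. Such vertices have no neighbors outside $H$, so $G$ then arises from $H$ by (O1) and (O3).

By Lemma \ref{lem:apex}, two atoms with a shared edge have the same unique apex. Hence all atoms of a block with several atoms have one common apex.

Orient the block tree of $H$ as follows. A cut vertex points to the block containing its largest edge, and all its other blocks point to it. A $2$-connected block points to at most one vertex, by uniqueness of the apex. So does a cut edge, since it is not the bottom of a valley by Proposition \ref{prop:holes}(1). There is thus a unique sink, which is a block. Call it the \emph{root block}.

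Every other block $B$ points to the cut vertex $v$ through which it is reached from the root block. If $B$ is $2$-connected, then all its atoms have apex $v$ and hang from $v$. So they are pentagonal or hexagonal petals.

Suppose that the root block has several atoms, with apex $v$. An atom of it that does not hang from $v$ contains a path $v,x,x'$ with $vx\prec xx'$, and $vx$ is not shared by Lemma \ref{lem:shared}(1). If two atoms had such edges $vx$, then each edge would be smaller than the other by \eqref{eq:star}. So at most one atom is augmented or reversed.

Now let $B$ be a block whose atoms have apex $v$, and orient its tree of atoms and shared edges. An atom that is not reversed points to its base, if that is shared. A shared edge points to each atom of which it is the top, and to the reversed petal of which it is the base, if any. By Lemmas \ref{lem:shared}(3) and \ref{lem:apex}, all edges of the tree are oriented and at most one leaves each node. So there is a unique sink.

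If $B$ contains a reversed petal, then that petal is the sink, and we take it as the seed. Otherwise the sink is a shared edge or a petal with an unshared base, and we create this edge from $v$ by (O1). Moving away from the sink, each atom still to be added meets the part of $B$ already built exactly in its base, which is an existing arc. So it is added by (O2).

We first build the root block. If it has several atoms, we proceed as above, with seed $r=v$ unless there is a reversed petal. If it is a single atom, then by Propositions \ref{prop:holes} and \ref{prop:atoms} and the polar description it is a seed, an edge, or a pentagonal, hexagonal or augmented petal. In the latter cases it is built from a seed $r$ by (O1) and at most one use of (O2).

We then add the other blocks, moving away from the root block and using (O1) for cut edges. A sealed vertex lies in $D$ and has both neighbors in its own block, so no block is attached at a sealed vertex.
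\end{proof}

\section{Edge ideals that are bridge-friendly}

It remains to order the edges of a petal graph. We first give a condition on the valleys of the frame that is sufficient for bridge-friendliness.

\begin{definition}
An order on the edges of a frame is \emph{safe} if every valley, read in a suitable direction as $(a,y,z,b)$, is of one of the following types.
\begin{enumerate}
\item[(T1)] It lies on a pentagon $a,y,z,b,c$ with $b$ sealed and $ac\prec ay$. Moreover $zb\prec ay$ or $ac\prec bc$.
\item[(T2)] It lies on a pentagon $a,y,z,b,c$ with $b$ sealed and $zb\succ bc\succ ca\succ ay$. No edge at $a$ lies strictly between $ay$ and $ca$, and $ay$ is not an arc.
\item[(T3)] It lies on a hexagon $a,y,z,b,b',a'$ with $a,b$ sealed and $ay\prec zb$. The edge $a'b'$ is smaller than $zb$ and $bb'$.
\end{enumerate}
\end{definition}

The treatment of triangles in the next proof comes from \cite[Proposition 4.7]{CHM1}.

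\begin{proposition}\label{prop:safe}
Let $G$ be obtained by \textup{(O3)} from a frame $F$ with a safe order. Then $I(G)$ is bridge-friendly.
\end{proposition}

\begin{proof}
Call the vertices added by (O3) tips. Place the edges at the tips on an edge $e$ above $e$, and below all larger edges of $F$. Suppose that this order is not bridge-friendly. Take $\tau,m_1,m_2$ and $(a,y,z,b)$ from Lemma \ref{lem:obstruction}, and put $\sigma=\tau\cup\{m_1\}$. Thus $\tau$ covers $a$ and $b$, and
\begin{equation}\label{eq:sb}
\sbridge(\tau\cup\{ay\})=ay,\qquad \sbridge(\tau\cup\{zb\})=zb.
\end{equation}
Let $g\prec m_1$ be a gap of $\sigma$. Since $\Gamma(\sigma)=\emptyset$, the set $\sigma\cup\{g\}$ has a bridge $f\prec g$. It is not a bridge of $\sigma$. So $f\in\tau$, and $f$ is the only edge of $\sigma$ at some end of $g$. In each case we shall find a gap $g\prec m_1$ for which no such $f$ exists.

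\emph{Case 1: $yz\notin E(F)$.} Say that $z$ is a tip. It is a tip on $g=yb$, which is a gap of $\sigma$ with $g\prec yz$. The edges of $\sigma$ at $y$ are larger than $g$, so $f=bx$ with $x\notin\{y,z\}$. If $x$ has degree at least $2$ in $\tau$, then $f\succ zb\succ g$ by \eqref{eq:sb}. Otherwise $x$ lies on $m_1$, so $x=a$. As $F$ has no triangles, $a$ is then a tip on $g$, and again $f\succ g$.

\smallskip
From now on let $yz\in E(F)$. Put $\hat a=a$ if $a\in F$. Otherwise $a$ is a tip on an edge $y\hat a$. Then $a\hat a\in\tau$, so $\hat a\neq z$. In both cases $ay\succeq\hat ay\succ yz$. Define $\hat b$ in the same way. Then $(\hat a,y,z,\hat b)$ is a valley of $F$, and we may assume that it has one of the three types in this direction. Since $\hat b$ is sealed, $b=\hat b$ has degree $2$ in $G$.

\emph{Case 2: type \textup{(T3)}.} Here also $a=\hat a$. We have $aa',bb'\in\tau$ and $m_1=zb$. The edge $g=a'b'$ is not in $\tau$ by \eqref{eq:sb}, so it is a gap of $\sigma$. Now $f\neq aa'$ because $a$ has degree $1$ in $\sigma\cup\{g\}$, and $f\neq bb'$ because $bb'\succ g$.

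\emph{Case 3: type \textup{(T1)} or \textup{(T2)}.} We have $bc\in\tau$, and $m_1=zb$ in type (T2). Put $g=\hat ac$, so that $g\prec m_1$. If $g\in\tau$, then $g$ is a bridge of $\tau\cup\{ay\}$ and $bc$ is a bridge of $\tau\cup\{zb\}$. The first contradicts \eqref{eq:sb} in type (T1), and the second in type (T2). So $g$ is a gap of $\sigma$. There are three possibilities for $f$.
\begin{itemize}
\item $f=bc$. As $f$ is a bridge, $m_1=zb$. So $zb\succ\hat ay$, and both types give $g\prec bc$, a contradiction.
\item $a$ is a tip and $f=a\hat a$. As $f$ is a bridge, $m_1=ay$. So the type is (T1), and $f\succ\hat ay\succ g$, a contradiction.
\item $a=\hat a$ and $f=ax$ is the only edge of $\sigma$ at $a$. Then $m_1=zb$ and $x\notin\{z,b,c\}$, so $x$ has degree at least $2$ in $\tau$. By \eqref{eq:sb}, $ay\prec f\prec ac$. This is impossible in type (T1). In type (T2) it forces $x$ to be a tip on $ay$. But then $xy\in\tau$, contrary to the choice of $yz$.\qedhere
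\end{itemize}
\end{proof}

A \emph{bundle} from $s$ to $t$ is a family of internally disjoint paths $s,s_i,t_i,t$, for $1\le i\le k$, whose inner vertices are sealed except perhaps $t_1$ and $s_k$. Its \emph{nested order} is
\[
ss_1\succ s_1t_1\succ ss_2\succ s_2t_2\succ\dots\succ ss_k\succ s_kt_k\succ t_kt\succ\dots\succ t_1t.
\]
The valleys inside the bundle are $(t_j,t,t_i,s_i)$ for $i<j$, and they have type (T3). We omit them from the lists below. Each listed valley is written in the direction required by its type.

\begin{proposition}\label{prop:order}
Every frame has a safe order.
\end{proposition}

\begin{proof}
We construct, by induction on the operations, a safe order with the additional property
\begin{equation}\tag{J}\label{eq:J}
\text{for each arc $v\to w$, every edge $vx\preceq vw$ is the largest edge at $x$.}
\end{equation}

\emph{The reversed petal.} Let $v'd'\succ d'v\succ vw$ be the three largest edges, and let $w'v'$ be the smallest.
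\begin{itemize}
\item If the handles join $w$ to $v'$, continue after $vw$ with $ww'$ and then with the nested bundle of handles from $w$ to $v'$. This gives the valleys $(w,w',v',t_i)$ of type (T1) and $(s_i,t_i,v',d')$ of type (T3).
\item If they join $v$ to $w'$, continue with the nested bundle of handles from $v$ to $w'$ and then with $ww'$. This gives the valleys $(v,w,w',t_i)$ of type (T1) and $(t_i,w',v',d')$ of type (T3).
\end{itemize}
In both cases the only other valley is $(w,w',v',d')$, of type (T2), and \eqref{eq:J} holds.

\emph{The seed $Q$.} Read indices modulo $4$. Put the four edges $d_iq_{i+1}$ above the four edges $q_id_i$, and these above the chords. The valleys $(q_{i+1},d_i,q_i,d_{i-1})$ and $(d_{i+1},q_{i+2},q_i,d_i)$ have type (T1). Each other valley has a chord as its bottom and lies on a hexagon whose opposite edge is the other chord. So it has type (T3).

\emph{The seed $Z(h,h')$.} Let $p_2,s_i,t_i,p_4$, for $1\le i\le k$, be the path $p_2,d_2,p_5,p_4$ followed by the $h'$ handles. Let $p_3,s'_i,t'_i,p_1$ be the path $p_3,d_0,p_0,p_1$ followed by the $h$ handles. Use the order
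\begin{multline*}
s_1t_1\succ\dots\succ s_kt_k\succ p_2s_1\succ\dots\succ p_2s_k\succ p_4d_1\succ d_1p_1\\
\succ p_1p_2\succ p_2p_3\succ p_3p_4\succ t_kp_4\succ\dots\succ t_1p_4,
\end{multline*}
followed by the nested bundle from $p_3$ to $p_1$. The valleys are:
\begin{itemize}
\item of type (T1): $(p_2,p_1,t'_i,s'_i)$;
\item of type (T2): $(p_2,p_3,p_4,d_1)$ and $(p_3,p_4,t_i,s_i)$;
\item of type (T3): $(d_1,p_1,p_2,s_i)$, $(d_1,p_4,t_i,s_i)$ and $(s'_i,t'_i,p_1,d_1)$, together with $(s_i,p_2,s_j,t_j)$ and $(t_j,p_4,t_i,s_i)$ for $i<j$.
\end{itemize}

\emph{Operation \textup{(O1)}.} Make the new edge the smallest. This creates no valley, and it preserves safety and \eqref{eq:J}.

\emph{Operation \textup{(O2)} on $v\to w$.} Each new edge will be \emph{high}, that is, above $vw$ and below all larger old edges, or \emph{low}, that is, below all old edges.

(a) Suppose that the handles join $w$ to $v'$. With $w,d,w',v'$ as the first path, they form a bundle from $w$ to $v'$. Make it nested and low. In a pentagonal petal make $vv'$ high. This gives the valleys $(v,v',t_i,s_i)$, of type (T1). In a hexagonal petal make $vd'\succ d'v'$ high. This gives the valleys $(s_i,t_i,v',d')$, of type (T3).

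(b) Suppose that the handles join $v$ to $w'$, or that there are none. Form a bundle from $v$ to $w'$ out of the handles, the path $v,w,d,w'$ as the last path and, in a hexagonal petal, $v,d',v',w'$ as the first path. Give it the nested order, making the edges before $vw$ high and those after $vw$ low. In a pentagonal petal, also make $vv'$ the largest high edge and $v'w'$ the smallest low edge. This gives the valleys $(v,v',w',t_i)$, of type (T1).

Each new edge, other than the edges $t_it$ of the bundle and $v'w'$, is the largest edge at one of its new ends. So all valleys with a new bottom have been listed. A new valley with an old bottom would contain a high edge at $v$. Its bottom would then be an edge $vx\preceq vw$, which is excluded by \eqref{eq:J}.

Old valleys keep their types. This needs comment only for (T2). A new edge at $a$ could fall between $ay$ and $ca$ only if $a=v$ and $ay=vw$, but $ay$ is not an arc.

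As for \eqref{eq:J}, each new edge at an old vertex is the largest edge at its other end. The only old edge that can cease to be the largest at one of its ends is $vw$, at $v$. Since $vw$ is the largest edge at $w$, this could matter only for an arc $w\to v$, and there is none. For the new arc $v\to v'$, an old edge $vx\preceq vv'$ satisfies $vx\preceq vw$. Hence \eqref{eq:J} is preserved.

\emph{The augmented petal.} Here the seed is $r=v$, and no arc enters $r$. By the preceding paragraph, every edge $rx$ is the largest edge at $x$ as long as no augmented petal has been used. Attach the underlying pentagonal petal as in (b). Then put $ed'\succ d'v$ above all edges, and $ew'$ below all edges. No edge at $v$ is a bottom. So the new valleys are $(v',w',e,d')$, of type (T2), and $(t_i,w',e,d')$, of type (T3). Property \eqref{eq:J} survives because $vd'$ is larger than all arcs, and because each earlier edge $xv$ is larger than every arc leaving $x$.
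\end{proof}

Propositions \ref{prop:necessary}, \ref{prop:safe} and \ref{prop:order} together give the classification.

\begin{theorem}\label{thm:main}
Let $G$ be a connected graph with at least one edge. Then $I(G)$ is bridge-friendly if and only if $G$ is a petal graph. In particular, the edge ideal of every petal graph has a minimal Barile--Macchia resolution, over every field.
\end{theorem}

\begin{remark}\label{rem:components}
For an arbitrary graph $G$, the ideal $I(G)$ is bridge-friendly if and only if all components of $G$ are petal graphs. Indeed, bridge-friendliness passes to induced subgraphs, by Lemma \ref{lem:obstruction}. Conversely, the proof of Proposition \ref{prop:safe} applies without change to a disjoint union of frames.
\end{remark}

\begin{corollary}
Let $G$ be a connected graph with at least one edge.
\begin{enumerate}
\item If $I(G)$ is bridge-friendly, then $G$ is planar.
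\item If $G$ is bipartite, then $I(G)$ is bridge-friendly if and only if $G$ is built from a vertex by adding leaves and gluing hexagonal petals along the arcs so created.
\end{enumerate}
\end{corollary}

\begin{proof}
Petals are cycles or thetas. The graphs $Q$ and $Z(h,h')$ are subdivisions of $K_4$ with some edges possibly repeated. All of these are planar, and gluing along a vertex or an edge preserves planarity. For (2), all other seeds and operations produce odd cycles.
\end{proof}

Finally, we show that the theorem cannot be replaced by a finite list of forbidden graphs together with the forbidden cycles. For $\ell\geq1$, join two disjoint pentagons by a path of length $\ell$. In each pentagon, attach a leaf to each of the two vertices at distance $2$ from the end of the path. Call the result $B_\ell$.

\begin{corollary}\label{cor:infinite}
For every $\ell\ge1$, the ideal $I(B_\ell)$ is not bridge-friendly, but the edge ideal of every proper induced subgraph of $B_\ell$ is.
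\end{corollary}

\begin{proof}
Suppose that $B_\ell$ has a bridge-friendly order. One of the pentagons is not the root block of $H$, so it hangs from the end $v$ of the path. By \eqref{eq:hang}, one of its vertices at distance $2$ from $v$ lies in $D$. But both carry leaves.

By Remark \ref{rem:components}, it remains to see that each connected proper induced subgraph is a petal graph. If it has at most one cycle, then it is a tree or a pentagonal petal with trees attached at unsealed vertices. If it has both cycles, then it contains the whole path, and some pentagon has lost a leaf. Build the other pentagon and the path first. Then attach the former pentagon by (O1) and (O2), taking for $d$ a vertex that has lost its leaf, and add the remaining leaves.
\end{proof}

The parts of \cite[Question 4.16]{CHM1} about minimal Barile--Macchia and generalized Barile--Macchia resolutions are not settled here. Our results also suggest the following.

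\begin{question}
What are all the minimal graphs, with respect to induced subgraphs, whose edge ideals are not bridge-friendly?
\end{question}

\begin{question}
Can graphs with a minimal Barile--Macchia resolution also be described by a list of atoms and gluing rules?
\end{question}

\end{document}
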